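\documentclass[onecolumn,11pt,journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{exam}{Example}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dotleq}{\mathrel{\dot{\leq}}}
\newcommand{\dotgeq}{\mathrel{\dot{\geq}}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{The DMT of All Division Algebra Codes\\ and of Two-Layer Punctured Codes}
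\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the diversity-multiplexing gain trade-off (DMT) of every minimum delay lattice code obtained by representing a division algebra by complex matrices. The center, the ramification, the representation and the number of fading blocks are arbitrary. The error probability is found up to constant factors, including the exact power of the logarithm of the SNR. This extends the real and quaternionic classification of Vehkalahti and Luzzi and proves their conjecture on regular representations. We also prove their conjecture on approximately universal lattices.

With at least two antennas at each end, an asymmetric division algebra code turns out to be suboptimal at every non-trivial multiplexing gain. We therefore also study the codes obtained by keeping two layers of a cyclic division algebra, such as rate-two punctured perfect codes, and find their exact DMT for all antenna numbers. With two receive and at least three transmit antennas, these codes are optimal for multiplexing gains between one and two and suboptimal between zero and one. Their DMT is everywhere at least that of any division algebra code of the same dimension.
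\end{abstract}

\section{Introduction}

The DMT of Zheng and Tse \cite{ZT} measures how fast the error probability of a space-time code decays when its rate grows with the signal-to-noise ratio (SNR). For lattices that span $M_n(\C)$, Elia \emph{et al.} \cite{EKPKL} showed that the non-vanishing determinant (NVD) property gives the optimal trade-off, and the same holds over several fading blocks \cite{Lu}. If the receiver has $m<n$ antennas, lattices of smaller dimension are preferred because they are easier to decode. Following \cite{VL}, we call a lattice \emph{asymmetric} if it does not span its ambient space, and \emph{well fitting} if its dimension is $2mn$. Exact trade-offs are known for few asymmetric codes.

The strongest results we know of are those of Vehkalahti and Luzzi \cite{VL}, which complete the partial results of \cite{VLL,LVG}. They found the best DMT of codes in $M_n(\R)$ and in $M_{n/2}(\HH)$, and proved that NVD lattices spanning these spaces attain it. They extended this to multi-block codes whose blocks are all real or all quaternionic. Their theorems give the DMT of a $\Q$-central division algebra code when the algebra is embedded in one of these two spaces. Explicit codes are usually written in the regular representation, which need not be of this kind. Conjecture 2 of \cite{VL} predicts that the DMT is nevertheless the same.\footnote{Numbered statements of \cite{VL} refer to the arXiv version.}

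In this paper we remove all restrictions on the algebra and on its embedding. To each real semisimple algebra $\A$ of (multi-block) matrices we attach an explicit polygon $d_\A(r)$ and an integer $\nu_\A(r)$. We prove that the smallest error probability of a code in $\A$ has the order
\[
\rho^{-d_\A(r)}(\log\rho)^{\nu_\A(r)},
\]
where $\rho$ is the SNR, and that every division algebra code spanning $\A$ attains this order. The DMT theorems of \cite{VL} and their Conjecture 2 follow. Even for real and quaternionic codes the result is sharper than that of \cite{VL}, which determines the error probability up to a factor $\rho^{o(1)}$.

We also prove Conjecture 1 of \cite{VL}. It says that for $m<n$ a well fitting lattice can satisfy the approximate universality criterion of \cite{TV} only in the $2\times1$ channel.

Our classification shows that for $m,n\geq2$ an asymmetric division algebra code meets the optimal curve only at its endpoints. Another standard source of asymmetric codes is puncturing: one keeps only some layers of a full code, for example of a perfect code \cite{ORBV}. Well fitting punctured perfect codes were claimed to be DMT optimal in \cite{SR}, but the criterion used there was refuted in \cite{V13,VL}. These lattices do not span an algebra, so they need a different method. We determine the DMT of the two-layer codes for all $n$ and $m$, by counting close pairs of values of a norm form. For $m=2<n$ they are well fitting, optimal for $1\leq r<2$ and suboptimal for $0<r<1$.

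Vehkalahti conjectured in \cite{V13} that no well fitting lattice is DMT optimal when $1<m<n$. Our results confirm this for all division algebra codes and for two-layer codes. We do not prove it for arbitrary lattices, and we do not treat punctured codes with three or more layers.

\subsection*{Organization of the paper}
Section \ref{sec:prelim} fixes the notation. Section \ref{sec:AU} settles the conjecture on approximate universality. Section \ref{sec:ss} finds the best error probability inside a semisimple algebra, and Section \ref{sec:div} deduces the classification of division algebra codes. Section \ref{sec:punct} treats two-layer codes. Two technical lemmas are proved in the Appendix.

\section{Notation and preliminaries}\label{sec:prelim}

Logarithms are natural and $\norm{\cdot}$ is the Frobenius norm. We write $f\ll g$ if $|f|\leq Cg$ for all large $\rho$, and $f\asymp g$ if $f\ll g\ll f$. Constants may depend on the antenna numbers, the multiplexing gain and the algebra or lattice. They never depend on $\rho$ or on the channel realization. We write $f\dotleq g$ if $f\leq\rho^{o(1)}g$, and use $\dotgeq$ and $\doteq$ accordingly.

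\subsection{Channel model and DMT}
There are $n$ transmit antennas, $m$ receive antennas and $k\geq1$ independently faded blocks of length $n$. Put $\M=M_n(\C)^k$ and $\mathcal H=M_{m,n}(\C)^k$, with products taken block by block. The channel is
\[
Y=\sqrt{\rho/n}\,H\bar X+W,\qquad \bar X\in\M,\quad H,W\in\mathcal H,
\]
where the entries of $H$ and $W$ are independent $\mathcal N_\C(0,1)$ variables. Only the receiver knows $H$, and it uses maximum likelihood decoding.

A \emph{code} is a finite set $\mathcal C\subset\M$ on which the average of $\norm{\bar X}^2$ is at most $kn^2$. Its average error probability given $H$ is $P_e(H)$, and $P_e=\EE\,P_e(H)$. A family $\mathcal C(\rho)$ has multiplexing gain $r>0$ and diversity gain $d(r)$ if $|\mathcal C(\rho)|\doteq\rho^{rnk}$ and $P_e\doteq\rho^{-d(r)}$.

\begin{thm}[\cite{ZT}]\label{thm:ZT}
Every family of codes satisfies $P_e\dotgeq\rho^{-kd^*(r)}$, where $d^*$ is the polygon with vertices $(j,(m-j)(n-j))$, $j=0,\dots,\min(m,n)$.
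\end{thm}

\subsection{Matrix lattices and their coding schemes}
Let $\LL\subset\M$ be a lattice of dimension $N$, and let $\LL(M)=\{X\in\LL:0<\norm X\leq M\}$. Then $|\LL(M)|\asymp M^N$ for large $M$. As in \cite{VL}, the code of multiplexing gain $r$ attached to $\LL$ is $M^{-1}\LL(M)$ with $M=\rho^{rnk/N}$. We put
\[
\varepsilon=M\rho^{-1/2},\qquad d_H(M)=\min_{X\in\LL(M)}\norm{HX}.
\]
A point $X\in\LL(M)$ is then received as $HX/(\varepsilon\sqrt n)+W$.

\begin{lemma}\label{lem:dist}
For every $H$ we have $P_e(H)\ll\exp\big(-d_H(2M)^2/(8n\varepsilon^2)\big)$. If $d_H(M/2)\leq\varepsilon$, then $P_e(H)\gg1$.
\end{lemma}
\begin{IEEEproof}
An error requires $\norm W\geq d_H(2M)/(2\varepsilon\sqrt n)$, and $\PP\{\norm W^2\geq x\}\leq2^{mnk}e^{-x/2}$. This gives the first claim.

Suppose that $Z\in\LL(M/2)$ and $\norm{HZ}\leq\varepsilon$. For $X\in\LL(M/2)\setminus\{-Z\}$, both $X$ and $X+Z$ lie in $\LL(M)$, and their noiseless outputs are at distance at most $1$. The sum of their two error probabilities is therefore at least a positive absolute constant. There are $\gg|\LL(M)|$ such pairs, and each point belongs to at most two of them.
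\end{IEEEproof}

\section{Failure of the approximate universality criterion}\label{sec:AU}

In this section $k=1$ and $m<n$. Let $\Delta_m(X)$ be the product of the squares of the $m$ smallest singular values of $X$. By the criterion of Tavildar and Viswanath \cite{TV}, a $2mn$-dimensional lattice is DMT optimal if $\Delta_m$ is bounded away from zero on its non-zero points \cite[Corollary 1]{VL}. The Alamouti lattice, with $(n,m)=(2,1)$, has this property. Conjecture 1 of \cite{VL}, first stated in \cite{V13}, says that no other pair $(n,m)$ is possible. We show that in all other cases $\Delta_m$ even decays polynomially. The obstruction is topological, in the spirit of the work of Adams, Lax and Phillips \cite{ALP} on spaces of invertible matrices.

\begin{thm}\label{thm:AU}
Let $1\leq m<n$ and $(n,m)\neq(2,1)$, and let $\LL\subset M_n(\C)$ be a lattice of dimension $2mn$. There is a constant $C$ such that, for every large $M$, some $X\in\LL(M)$ satisfies $\Delta_m(X)\leq CM^{-2m/(2mn-1)}$.
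\end{thm}
\begin{IEEEproof}
We claim that the real span $V$ of $\LL$ contains a non-zero matrix $X_0$ of rank at most $n-m$. Suppose not. For each $m$-dimensional subspace $U\subset\C^n$, the restriction map $V\to\mathrm{Hom}_\C(U,\C^n)$ is then injective. It is bijective because both sides have real dimension $2mn$.

Let $S$ be the tautological bundle on the Grassmannian of these subspaces. We have shown that $(S^*)^{\oplus n}$ is trivial as a real bundle. Its complexification $(S^*\oplus S)^{\oplus n}$ is then trivial too, so the total Chern classes \cite{MS} satisfy
\begin{equation}\label{eq:chern}
\big(c(S)c(S^*)\big)^n=1.
\end{equation}
We restrict this identity to a complex projective plane, whose cohomology ring is $\Z[x]/(x^3)$.

If $n\geq m+2$, take $U=\C^{m-1}\oplus U'$, where $U'$ runs over the lines of a complementary $\C^3$. Then $c(S)=1\pm x$, and the left side of \eqref{eq:chern} is $1-nx^2$. Otherwise $n=m+1$ and $m\geq2$. Take $U=\C^{m-2}\oplus U'$, where $U'$ runs over the planes of $\C^3$. Then $c(S)=(1\pm x)^{-1}$, and the left side is $1+nx^2$. Both cases contradict \eqref{eq:chern}, which proves the claim.

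Consider the cylinder in $V$ with axis $\R X_0$, half-length $M/2$ and radius $C_1M^{-1/(2mn-1)}$. If $C_1$ is large, Minkowski's theorem gives a non-zero lattice point $X$ in it, and $X\in\LL(M)$ for large $M$. All matrices on the axis have rank at most $n-m$. Hence the $m$ smallest singular values of $X$ are at most the radius.
\end{IEEEproof}

\section{The DMT of codes in a semisimple algebra}\label{sec:ss}

Let $\A\subset\M$ be a semisimple $\R$-subalgebra of dimension $N$ containing the identity. We do not assume that $\A$ is closed under conjugate transposition. The cases studied in \cite{VL} are $M_n(\R)^k$ and $M_{n/2}(\HH)^k$.

\subsection{Equivalent channel model}
By Wedderburn's theorem there is an isomorphism
\[
\A\to\prod_vM_{n_v}(\F_v),\quad X\mapsto(X_v),\qquad \F_v\in\{\R,\C,\HH\}.
\]
Put $\beta_v=\dim_\R\F_v$. The simple right $\A$-modules are the row spaces $\F_v^{1\times n_v}$. Let $e_v$ be the multiplicity of the $v$-th one in $(\C^{1\times n})^k$. This module is faithful, so $e_v\geq1$. Counting dimensions gives
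\begin{equation}\label{eq:dims}
\sum_v\beta_ve_vn_v=2nk,\qquad\sum_v\beta_vn_v^2=N.
\end{equation}
The right module $\mathcal H$ is a sum of $m$ copies of $(\C^{1\times n})^k$. We can therefore fix an $\R$-linear isomorphism
\[
\mathcal H\to\prod_vM_{me_v,n_v}(\F_v),\quad H\mapsto(H_v),\qquad\text{with }(HX)_v=H_vX_v.
\]
Let $\norm\cdot_0$ be the Frobenius norm in the new coordinates, on $\A$ and on $\mathcal H$. The two isomorphisms need not be isometries, and the entries of the $H_v$ need not be independent. We will only use that $\norm\cdot_0\asymp\norm\cdot$.

Let $\I$ be the set of pairs $(v,j)$ with $1\leq j\leq\min(me_v,n_v)$, and let $\lambda_{vj}$ be the $j$-th largest eigenvalue of $H_v^\dagger H_v$ over $\F_v$. With respect to $\norm\cdot_0$, the real linear map $X\mapsto HX$ on $\A$ has singular values $\sqrt{\lambda_{vj}}$, each repeated $\beta_vn_v$ times, together with zeros. The following quantity plays the role of the exponential of the mutual information:
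\[
J(H)=\prod_{(v,j)\in\I}(1+\rho\lambda_{vj})^{\beta_vn_v/2}.
\]

\begin{definition}\label{def:polygon}
To $i=(v,j)\in\I$ attach a descending segment with width and height
\[
w_i=\frac{\beta_vn_v}{2nk},\qquad g_i=\frac{\beta_v}2(me_v+n_v+1-2j).
\]
Its \emph{steepness} is $g_i/w_i$. Starting from $(0,mnk)$, join the segments in order of decreasing steepness. The resulting convex polygon is the graph of $d_\A(r)$. Put $\nu_\A(r)=0$ if the slope of $d_\A$ changes at $r$. Otherwise let $\nu_\A(r)+1$ be the number of segments of steepness $-d_\A'(r)$.
\end{definition}

By \eqref{eq:dims}, $\sum g_i=mnk$. So the polygon reaches zero at $r_\A=\sum w_i$, and we put $d_\A(r)=0$ for $r\geq r_\A$. Equivalently,
\begin{equation}\label{eq:LP}
d_\A(r)=\min\Big\{\sum_ig_i\alpha_i:\ 0\leq\alpha_i\leq1,\ \sum_iw_i(1-\alpha_i)\leq r\Big\}.
\end{equation}
For $0<r<r_\A$ we abbreviate
\[
P_\A(r)=\rho^{-d_\A(r)}(\log\rho)^{\nu_\A(r)},\qquad P_{\rm out}(t)=\PP\{J(H)\leq t\rho^{rnk}\}.
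\]

\begin{lemma}\label{lem:outage}
Let $0<r<r_\A$. For each fixed $t>0$ we have $P_{\rm out}(t)\gg P_\A(r)$, with a constant depending on $t$. There is also a constant $C$ such that $P_{\rm out}(t)\ll t^CP_\A(r)$ uniformly for $t\geq1$.
\end{lemma}

This refines the outage computations of \cite{ZT,VL}. The proof is in Appendix \ref{app:outage}.

\subsection{General DMT upper bound}

\begin{thm}\label{thm:converse}
Let $0<r<r_\A$. Any codes $\mathcal C(\rho)\subset\A$ with $|\mathcal C(\rho)|\gg\rho^{rnk}$ satisfy $P_e\gg P_\A(r)$. In particular, the DMT of any family of codes in $\A$ is at most $d_\A$.
\end{thm}
\begin{IEEEproof}
Let $s_1,\dots,s_N$ be the singular values of $X\mapsto HX$ on $\A$ with respect to $\norm\cdot$. Passing to equivalent Euclidean norms changes each singular value by a bounded factor. Hence $\prod(1+\sqrt\rho\,s_i)\asymp J(H)$.

At least half of the codewords lie in $\mathcal B=\{X\in\A:\norm X^2\leq2kn^2\}$. The noiseless image of $\mathcal B$ is contained in a rectangular box with sides $O(\sqrt\rho\,s_i)$. In one real coordinate we have
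\[
\int_\R\max_{|x|\leq a}\pi^{-1/2}e^{-(y-x)^2}dy=1+2a/\sqrt\pi.
\]
Let $p(Y\mid X,H)$ be the output density. Since decoding regions are disjoint,
\[
\sum_{X\in\mathcal C\cap\mathcal B}\PP\{\text{correct}\mid X,H\}\leq\int\max_{X\in\mathcal B}p(Y\mid X,H)\,dY\leq C_0J(H)
\]
for a constant $C_0$. Thus $P_e(H)\geq\frac12-C_0J(H)/|\mathcal C|$, and
\[
P_e\geq\tfrac14\,\PP\{J(H)\leq|\mathcal C|/(4C_0)\}\gg P_\A(r)
\]
by Lemma \ref{lem:outage}. For a family of multiplexing gain $r$, apply this to all $r'<\min(r,r_\A)$ and use the continuity of $d_\A$.
\end{IEEEproof}

\subsection{DMT of lattice codes with non-vanishing norm}

\begin{definition}
For $X\in\A$, let $\mathrm N_\A(X)$ be the absolute value of the determinant of the real linear map $Z\mapsto XZ$ on $\A$. A lattice $\LL\subset\A$ has \emph{non-vanishing norm} if $\mathrm N_\A$ is bounded away from zero on $\LL\setminus\{0\}$.
\end{definition}

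For $M_n(\R)^k$, $M_{n/2}(\HH)^k$ and $M_n(\C)^k$, the norm is a power of the product of the absolute determinants of the blocks. In these cases the condition is the usual NVD property.

\begin{thm}\label{thm:main}
Let $\LL$ be a lattice that spans $\A$ and has non-vanishing norm. For every $0<r<r_\A$ its code satisfies
\[
P_e\asymp\rho^{-d_\A(r)}(\log\rho)^{\nu_\A(r)}.
\]
In particular, its DMT is $d_\A$.
\end{thm}
\begin{IEEEproof}
The lower bound on $P_e$ is Theorem \ref{thm:converse}. For the upper bound we regularize the channel, as Ordentlich and Erez \cite{OE} do for full NVD lattices. Define $G\in\A$ by $G_v=(I+\rho H_v^\dagger H_v)^{1/2}$. Then
\[
\mathrm N_\A(G)=J(H),\qquad\norm{GX}_0^2=\norm X_0^2+\rho\norm{HX}_0^2.
\]
The norm $\mathrm N_\A$ is multiplicative, and $\mathrm N_\A(Z)\ll\norm Z_0^N$ by homogeneity. For $X\in\LL(2M)$ we get
\[
J(H)^{2/N}\ll\mathrm N_\A(GX)^{2/N}\ll M^2+\rho\norm{HX}^2.
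\]
Divide by $M^2$ and recall that $M^N=\rho^{rnk}$. This gives
\[
1+d_H(2M)^2/\varepsilon^2\gg\big(J(H)\rho^{-rnk}\big)^{2/N}.
\]
By Lemmas \ref{lem:dist} and \ref{lem:outage}, for some $c>0$,
\[
P_e\ll P_{\rm out}(1)+\sum_{j\geq0}P_{\rm out}(2^{j+1})\exp(-c\,2^{2j/N})\ll P_\A(r).
\]
For $r\geq r_\A$ the diversity gain is zero by Theorem \ref{thm:converse}.
\end{IEEEproof}

\section{DMT classification of all division algebra codes}\label{sec:div}

Let $\D$ be a division algebra of index $\ell$ whose center is a number field $K$. Let $\Lambda$ be the $\Z$-span of a $\Q$-basis of $\D$, for example an order. A \emph{division algebra code} is a set $\psi(\Lambda)$, where $\psi:\D\to\M$ is any unital $\Q$-algebra homomorphism for which $\psi(\Lambda)$ is discrete.

We may view $\psi$ as a complex representation of degree $nk$. Its irreducible constituents have degree $\ell$, and $K$ acts on each of them through an embedding into $\C$. For an infinite place $v$ of $K$, let $\mu_v$ be the number of constituents whose embedding belongs to $v$.

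\begin{thm}\label{thm:class}
The real span $\A$ of a division algebra code is a semisimple algebra, and the code satisfies $P_e\asymp\rho^{-d_\A(r)}(\log\rho)^{\nu_\A(r)}$ for $0<r<r_\A$. The segments of $d_\A$ are indexed by the infinite places $v$ of $K$ and by $1\leq j\leq\min(me_v,n_v)$, as follows:
\[
\begin{array}{l|c|c|c}
\text{place }v&(\beta_v,n_v,e_v)&\text{width}&\text{height}\\\hline
\text{real, unramified in }\D&(1,\ \ell,\ 2\mu_v)&\ell/(2nk)&m\mu_v+(\ell+1)/2-j\\
\text{real, ramified in }\D&(4,\ \ell/2,\ \mu_v)&\ell/(nk)&2m\mu_v+\ell+2-4j\\
\text{complex}&(2,\ \ell,\ \mu_v)&\ell/(nk)&m\mu_v+\ell+1-2j
\end{array}
\]
\end{thm}
\begin{IEEEproof}
The map $\psi$ is injective and $\psi(\Lambda)$ is discrete. So a basis of $\Lambda$ is sent to matrices that are independent over $\R$, and $\psi$ extends to an isomorphism $\D\otimes_\Q\R\to\A$. This algebra has one simple factor for each infinite place. In the three cases of the table the factor is $M_\ell(\R)$, $M_{\ell/2}(\HH)$ and $M_\ell(\C)$. The part of $(\C^{1\times n})^k$ belonging to $v$ has real dimension $2\ell\mu_v=\beta_ve_vn_v$, which determines $e_v$.

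For $x\neq0$, the number $\mathrm N_\A(\psi(x))$ is the absolute determinant of the invertible $\Q$-linear map $y\mapsto xy$ on $\D$. For $x\in\Lambda$ these non-zero rational numbers have a common denominator. Hence $\psi(\Lambda)$ has non-vanishing norm, and Theorem \ref{thm:main} applies.
\end{IEEEproof}

\begin{exam}
The quaternion algebra $(-1,\sqrt2)$ over $\Q(\sqrt2)$ is ramified at exactly one real place. Using each place once gives an $8$-dimensional lattice in $M_4(\C)$. For $m=1$ its DMT has the vertices $(0,4)$, $(\frac14,\frac52)$, $(\frac34,\frac12)$, $(1,0)$.
\end{exam}

\subsection{Codes based on the regular representation}
Let $d_1$ and $d_2$ be the polygons through the points $(r,(m-r)(n-2r))$, $0\leq r\leq\min(m,n/2)$, with $2r\in\Z$ and $r\in\Z$ respectively. These are the real and quaternionic curves of \cite{VL}. Taking $K=\Q$, $k=1$, $\ell=n$ and $\mu_v=1$ in Theorem \ref{thm:class} gives exactly these polygons, and no two segments have the same steepness. This proves Conjecture 2 of \cite{VL} in a stronger form.

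\begin{corollary}
Let $\Lambda$ be an order in a $\Q$-central division algebra $\D$ of index $n$. Let $\psi:\D\to M_n(\C)$ be any embedding, for instance a regular representation. For $0<r<\min(m,n/2)$, the code $\psi(\Lambda)$ has $P_e\asymp\rho^{-d_2(r)}$ if $\D$ is ramified at infinity, and $P_e\asymp\rho^{-d_1(r)}$ otherwise.
\end{corollary}

Here discreteness is automatic, since $\D\otimes_\Q\R$ is simple.

\subsection{Optimal division algebra codes}

\begin{corollary}\label{cor:opt}
For $m=1$, a division algebra code is DMT optimal if and only if $\D$ is ramified at every real place and all $\mu_v=1$. For $m,n\geq2$, a division algebra code of dimension less than $2n^2k$ has $d(r)<kd^*(r)$ for every $0<r<\min(m,n)$.
\end{corollary}
\begin{IEEEproof}
For $m=1$ the optimal curve has constant steepness $nk$, while the segment $(v,1)$ has steepness $nk(1+(e_v-1)/n_v)$. Optimality therefore forces all $e_v=1$. Conversely, if all $e_v=1$, there are no other segments and the code is optimal. The table translates this into the stated condition.

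Let $m,n\geq2$. Each factor $M_{n_v}(\F_v)$ acts faithfully on some block $\C^n$ and contains $n_v$ orthogonal idempotents, so $n_v\leq n$. Let $r$ be an integer with $0<r<\min(m,n)$. In \eqref{eq:LP} take $\alpha_{vj}=0$ for $j\leq e_vr$ and $\alpha_{vj}=1$ otherwise. This choice is feasible by \eqref{eq:dims}, and it gives
\[
d_\A(r)\leq(m-r)\sum_v\frac{\beta_ve_vn_v}2\Big(1-\frac{e_vr}{n_v}\Big)^+\leq k(m-r)(n-r).
\]
Equality requires $e_v=1$ and $n_v=n$ for all $v$, and then $N=2n^2k$. So the inequality is strict at every interior integer. The two curves agree at $0$ and at $\min(m,n)$. Since $d_\A$ is convex and $d^*$ is linear between consecutive integers, the claim follows.
\end{IEEEproof}

\section{Two-layer punctured codes}\label{sec:punct}

In this section $k=1$. Let $K$ be an imaginary quadratic field and $E\subset\C$ a cyclic extension of $K$ of degree $n\geq2$. Write $\sigma$ for a generator of the Galois group and $\Nm$ for the norm from $E$ to $K$. Let $\gamma\in K^*$ be an element that is not a norm. This holds whenever the cyclic algebra $(E/K,\sigma,\gamma)=E\oplus uE\oplus\dots\oplus u^{n-1}E$ is a division algebra. The regular representation of $x-uy$ is
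\[
X(x,y)=\begin{pmatrix}a_0&&&-b_{n-1}\\-b_0&a_1&&\\&\ddots&\ddots&\\&&-b_{n-2}&a_{n-1}\end{pmatrix},
\]
where $a_t=\sigma^t(x)$, $b_t=\sigma^t(y)$ for $t<n-1$, and $b_{n-1}=\gamma\sigma^{n-1}(y)$.

The \emph{two-layer lattice} $\LL$ consists of the matrices $X(x,y)$ with $(x,y)$ in a fixed subgroup $\Gamma$ of finite index in $\OO_E^2$. It has dimension $4n$. Fix a positive integer $q$ with $q\gamma\in\OO_K$. For $(x,y)\neq0$ in $\Gamma$ we have
\[
\det X(x,y)=\Nm(x)-\gamma\Nm(y)\in q^{-1}\OO_K\setminus\{0\},
\]
so $\LL$ has the NVD property.

\begin{thm}\label{thm:punct}
For $0<r<\min(m,2)$, the DMT of the two-layer lattice is the polygon $d_P$ through the points
\[
\begin{array}{ll}
(0,n),\ (1,0)&\text{if }m=1,\\[2pt]
(0,2n),\ (2/n,\,2n-3),\ (1,\,n-1),\ (2,0)&\text{if }m=2,\\[2pt]
(0,mn),\ (2/n,\,mn-m-1),\ (2,0)&\text{if }m\geq3.
\end{array}
\]
\end{thm}

For $m=2<n$ this gives $d_P=d^*$ on $[1,2)$ and $d_P<d^*$ on $(0,1)$.

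\begin{exam}
For $n=4$ and $m=2$, the real, quaternionic and two-layer lattices all have dimension $16$. Their diversity gains are as follows.
\[
\begin{array}{l|ccccc}
r&0&1/2&1&3/2&2\\\hline
\text{real, }d_1&8&9/2&2&1/2&0\\
\text{quaternionic, }d_2&8&5&2&1&0\\
\text{two-layer, }d_P&8&5&3&3/2&0\\
\text{optimal, }d^*&8&11/2&3&3/2&0
\end{array}
\]
\end{exam}

We prepare the proof of Theorem \ref{thm:punct}. Here $M=\rho^{r/4}$ and $\varepsilon=\rho^{r/4-1/2}<1$. For $B\geq1$ define
\[
\Phi(B)=\varepsilon^{2mn}B^{2n}\max(1,\varepsilon B^{n-1})^{2-2m},\qquad
B_*=\begin{cases}M&m=1,\\\min(M,\varepsilon^{-1})&m=2,\\\min(M,\varepsilon^{-1/(n-1)})&m\geq3.\end{cases}
\]
The function $\Phi$ is increasing if $m\leq2$. If $m\geq3$, it increases up to $\varepsilon^{-1/(n-1)}$ and is non-increasing afterwards. Note that $\varepsilon M^{n-1}\leq1$ exactly when $r\leq2/n$, and $\varepsilon M\leq1$ exactly when $r\leq1$. Substitution gives
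\[
-\frac{\log\Phi(B_*)}{\log\rho}=\begin{cases}
mn-(m+1)nr/2&m=1\text{ or }r\leq2/n,\\
2n-1-nr&m=2,\ 2/n\leq r\leq1,\\
(n-1)(2-r)&m=2,\ r\geq1,\\
\big(mn-\frac n{n-1}\big)(1-r/2)&m\geq3,\ r\geq2/n.
\end{cases}
\]
This is $d_P(r)$, so we must show that $P_e\doteq\Phi(B_*)$.

Let $h_0,\dots,h_{n-1}\in\C^m$ be the columns of $H$, with indices taken modulo $n$. The $t$-th column of $HX(x,y)$ is $a_th_t-b_th_{t+1}$. We will use the following standard estimate.

\begin{lemma}\label{lem:divisor}
Fix $C>0$. As $B\to\infty$, the following hold uniformly for non-zero $p\in\OO_K$ with $|p|\leq B^C$. The element $p$ has at most $B^{o(1)}$ divisors in $\OO_K$. The equation $\Nm(x)=p$ has at most $B^{o(1)}$ solutions $x\in\OO_E$ with all $|\sigma^t(x)|\leq B^C$.
\end{lemma}
\begin{IEEEproof}
By the divisor bound, $p$ has $B^{o(1)}$ ideal divisors in $\OO_K$ and in $\OO_E$. The first claim follows because $\OO_K^*$ is finite. Two solutions that generate the same ideal differ by a unit whose conjugates have logarithmic size $O(\log B)$. By Dirichlet's unit theorem there are $O((\log B)^{n-1})$ such units.
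\end{IEEEproof}

\subsection{DMT lower bound}
We prove that $P_e\dotleq\Phi(B_*)$. Put $\varepsilon'=\varepsilon\log\rho$. By Lemma \ref{lem:dist} it is enough to bound $\PP\{d_H(2M)\leq\varepsilon'\}$, since the other channels contribute less than any power of $\rho$. For $1\leq A\leq2M$, let $Q(A)$ be the probability that $\norm{HX}\leq\varepsilon'$ for some $X=X(x,y)\in\LL(2M)$ with $|\Nm(x)|\leq A^n$. The probability we need is $Q(2M)$.

For a fixed $X$,
\[
\PP\{\norm{HX}\leq\varepsilon'\}\leq e\,\EE\exp(-\norm{HX}^2/\varepsilon'^2)=e\det(I+\varepsilon'^{-2}XX^\dagger)^{-m}.
\]
Sums of such terms are the shifted inverse determinant sums of \cite{VLB}.

Write $p=\Nm(x)$ and $D=\det X$. Deleting row $t$ and column $t$ of $X$ leaves the minor $\prod_{s\neq t}a_s$. The geometric mean of the absolute values of these $n$ minors is $|p|^{(n-1)/n}$. By the Cauchy--Binet formula,
\[
\det(I+\varepsilon'^{-2}XX^\dagger)\geq\varepsilon'^{-2n}\big(|D|^2+\varepsilon'^2|p|^{2(n-1)/n}\big).
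\]
The pair $(p,D)$ determines $\Nm(x)$ and $\Nm(y)$. By Lemma \ref{lem:divisor} it arises from at most $\rho^{o(1)}$ points of $\LL(2M)$. Summing over $p\in\OO_K$ and $D\in q^{-1}\OO_K$, we obtain
\begin{align*}
Q(A)&\dotleq\varepsilon^{2mn}\sum_{|p|\leq A^n}\ \sum_{0<|D|\leq(2M)^n}\big(|D|^2+\varepsilon^2|p|^{2(n-1)/n}\big)^{-m}\\
&\dotleq\varepsilon^{2mn}\sum_{|p|\leq A^n}\max\big(1,\varepsilon|p|^{(n-1)/n}\big)^{2-2m}\ \dotleq\ \max_{1\leq B\leq A}\Phi(B).
\end{align*}
The last step groups the values of $|p|$ dyadically. Taking $A=2M$ finishes the proof, except when $m=2$ and $r>1$.

In that case take $A=B_*=\varepsilon^{-1}$. It remains to treat the points with $|p|>\varepsilon^{-n}$. Let $\zeta_t$ be the distance from $h_t$ to the line $\C h_{t+1}$ in $\C^2$. If $\norm{HX}\leq\varepsilon'$, then $|a_t|\zeta_t\leq\varepsilon'$ for every $t$. For the remaining points this implies
\begin{equation}\label{eq:zeta}
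\prod_t\zeta_t\leq(\varepsilon\varepsilon')^n,
\end{equation}
a condition on $H$ alone.

Fix $s$ and reveal the columns in the order $h_s,h_{s-1},\dots,h_{s+1}$. This shows that the variables $\zeta_t$ with $t\neq s$ are independent, each distributed as the modulus of an $\mathcal N_\C(0,1)$ variable. For $0<\theta<2$, H\"older's inequality gives
\[
\EE\prod_t\zeta_t^{-\theta(n-1)/n}\leq\prod_s\Big(\EE\prod_{t\neq s}\zeta_t^{-\theta}\Big)^{1/n}<\infty.
\]
By Markov's inequality, \eqref{eq:zeta} has probability $O_\theta((\varepsilon\varepsilon')^{\theta(n-1)})$. Letting $\theta\to2$, we see that this probability is $\dotleq\varepsilon^{4(n-1)}=\Phi(B_*)$, as required.

\subsection{DMT upper bound}
We prove that $P_e\dotgeq\Phi(B_*)$. If $m=1$, if $n=2$, or if $m=2$ and $r\geq1$, then $d_P(r)=d^*(r)$ and Theorem \ref{thm:ZT} applies. So assume that $n\geq3$, and that either $m\geq3$, or $m=2$ and $r<1$. We need many nearly singular lattice points whose error events are disjoint. They are supplied by the following lemma, proved in Appendix \ref{app:norms}.

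\begin{lemma}\label{lem:norms}
Fix $0<\eta<1$. Let $B$ be sufficiently large and let $B^\eta\leq\Delta\leq B^{n-1}$. There are at least $B^{2n-5\eta}\Delta^2$ pairs $(x,y)\in\Gamma$, with pairwise distinct ratios $x/y$, such that
\[
|\Nm(x)-\gamma\Nm(y)|\leq\Delta,\qquad|\sigma^t(x)|\asymp|\sigma^t(y)|\asymp B\quad\text{for all }t.
\]
\end{lemma}

Apply the lemma with a small $\eta$ and with
\[
B=B_*/\log\rho,\qquad\Delta=B^\eta\max(1,\varepsilon B^{n-1}).
\]
The resulting matrices $X=X(x,y)$ lie in $\LL(M/2)$ for large $\rho$. If $m\geq3$, then $\Delta=B^\eta$. If $m=2$, then $\varepsilon B\leq\rho^{(r-1)/2}$. In both cases, for small enough $\eta$,
\begin{equation}\label{eq:small}
\Delta=o(B^{n-2}).
\end{equation}

Let $c>0$ be a small constant and put $R=c\,\varepsilon B^{n-1}/\Delta$, so that $R\leq c$. For each of our matrices $X$, let $\mathcal E_X$ be the set of channels with
\[
|h_{0,1}|\geq R,\qquad\norm{h_0}\leq2R,\qquad\norm{a_th_t-b_th_{t+1}}\leq c\varepsilon\quad(0\leq t\leq n-2).
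\]
Here $h_{t,1}$ is the first coordinate of $h_t$. On $\mathcal E_X$, induction gives
\begin{equation}\label{eq:ht}
h_t=\frac{a_0\cdots a_{t-1}}{b_0\cdots b_{t-1}}h_0+O(c\varepsilon/B),\qquad0\leq t\leq n-1.
\end{equation}
The last column of $HX$ is therefore
\[
a_{n-1}h_{n-1}-b_{n-1}h_0=\frac{\det X}{b_0\cdots b_{n-2}}h_0+O(c\varepsilon)=O(c\varepsilon).
\]
The implied constants do not depend on $c$. We fix $c$ so small that $\norm{HX}\leq\varepsilon$ on $\mathcal E_X$.

Next we show that these events are disjoint. We have $c\varepsilon/B=R\Delta B^{-n}=o(R)$, so \eqref{eq:ht} gives $|h_{t,1}|\asymp R$ for all $t$. Hence
\[
\Big|\frac{a_t}{b_t}-\frac{h_{t+1,1}}{h_{t,1}}\Big|\ll\frac{\varepsilon}{BR}\ll\Delta B^{-n},\qquad0\leq t\leq n-1.
\]
Suppose that the events of $(x,y)$ and $(\tilde x,\tilde y)$ intersect. Then $|\sigma^t(x\tilde y-\tilde xy)|\ll\Delta B^{2-n}$ for every $t$, and this tends to zero by \eqref{eq:small}. An algebraic integer whose conjugates all have modulus less than $1$ is zero. So $x/y=\tilde x/\tilde y$, and the two pairs are the same.

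Finally, $H$ is bounded on $\mathcal E_X$, so the Gaussian density is bounded below there. Integrating over $h_{n-1},\dots,h_0$ in turn gives
\[
\PP(\mathcal E_X)\gg R^{2m}(\varepsilon/B)^{2m(n-1)}\gg\varepsilon^{2mn}\Delta^{-2m}.
\]
By Lemma \ref{lem:dist},
\[
P_e\gg\sum_X\PP(\mathcal E_X)\gg\varepsilon^{2mn}B^{2n-5\eta}\Delta^{2-2m}=B^{-(2m+3)\eta}\Phi(B).
\]
Since $\Phi(B)\doteq\Phi(B_*)$ and $\eta$ is arbitrarily small, this completes the proof of Theorem \ref{thm:punct}.\hfill$\square$

\subsection{Comparison with division algebra codes}

\begin{corollary}
Let $m=2<n$. Every division algebra code in $M_n(\C)$ of dimension at most $4n$ has $d(r)\leq d_P(r)$ for $0<r<2$. The inequality is strict for $1\leq r<2$.
\end{corollary}
\begin{IEEEproof}
On $[1,2)$ this is Corollary \ref{cor:opt}. By convexity it remains to show that $d_\A(2/n)\leq2n-3$. If $\ell=1$, every segment has steepness at least $2n$, which suffices.

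Let $\ell\geq2$. By \eqref{eq:dims} some place has $n_v\leq2e_v$. Its first segment has steepness $n(1+(2e_v-1)/n_v)\geq3n/2$. By \eqref{eq:LP} this suffices if the width of the segment is at least $2/n$. Otherwise $v$ is real and unramified, and $\ell\leq3$. For $\ell=3$ the first segment has width $3/(2n)$ and height at least $3$. For $\ell=2$ the two segments of $v$ have total width $2/n$ and total height at least $4$. In both cases \eqref{eq:LP} gives the bound.
\end{IEEEproof}

\appendix

\subsection{Proof of Lemma \ref{lem:outage}}\label{app:outage}
Lebesgue measure on $M_{a,b}(\F)$, with $\beta=\dim_\R\F$, induces on the ordered non-zero eigenvalues of $H^\dagger H$ a constant multiple of the measure
\[
\prod_j\lambda_j^{\frac\beta2(|a-b|+1)-1}\prod_{j<j'}(\lambda_j-\lambda_{j'})^\beta\,d\lambda;
\]
see \cite{ER}. Replacing each difference by $\lambda_j$ turns this density into $\prod_j\lambda_j^{\frac\beta2(a+b+1-2j)-1}$. The density of $(H_v)$ is a constant times $e^{-\norm H^2}$, and $\norm H^2\asymp\sum_i\lambda_i$. So the joint density $f$ of $(\lambda_i)_{i\in\I}$ satisfies
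\begin{equation}\label{eq:dens}
f(\lambda)\ll\prod_i\lambda_i^{g_i-1}e^{-c\lambda_i}
\end{equation}
for some $c>0$. Moreover $f(\lambda)\gg\prod_i\lambda_i^{g_i-1}$ wherever all $\lambda_i\leq1$ and $\lambda_{v,j+1}\leq\lambda_{vj}/2$.

If the slope of $d_\A$ changes at $r$, choose $\theta$ strictly between the two adjacent steepnesses. Otherwise put $\theta=-d_\A'(r)$. Let $\I_+$, $\I_0$ and $\I_-$ consist of the segments of steepness greater than, equal to and less than $\theta$. Then $\nu:=\nu_\A(r)=\max(|\I_0|-1,0)$. Put $T=\log\rho$ and $S(x)=rT-\sum_iw_i(T-x_i)$ for $x\in\R^\I$. We have the identity
\begin{equation}\label{eq:dual}
\sum_ig_ix_i=d_\A(r)T+\theta S(x)+\sum_{\I_+}(g_i-\theta w_i)x_i+\sum_{\I_-}(\theta w_i-g_i)(T-x_i).
\end{equation}
Indeed, the two sides have the same linear part, and they agree at $T$ times a minimizer of \eqref{eq:LP}.

\emph{Upper bound.} Let $u_i=\lfloor\min(T,\log^+(1/\lambda_i))\rfloor$. By \eqref{eq:dens}, each value of the integer vector $u\in[0,T]^\I$ has probability $\ll\exp(-\sum g_iu_i)$. Also $\log(1+\rho\lambda_i)\geq T-u_i-1$. Hence $J(H)\leq t\rho^{rnk}$ implies
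\[
S(u)\geq-\frac{\log t}{nk}-r_\A.
\]
We sum over these $u$ using \eqref{eq:dual}. If $\I_0$ is empty, we use $e^{-\theta S(u)}\ll t^{\theta/(nk)}$. Otherwise we first sum $e^{-\theta S(u)}$ over one coordinate in $\I_0$. This is a geometric series, so it obeys the same bound. The remaining coordinates in $\I_0$ contribute at most $(T+1)^\nu$. Those in $\I_+$ and $\I_-$ give convergent geometric series. Thus $P_{\rm out}(t)\ll t^{\theta/(nk)}P_\A(r)$.

\emph{Lower bound.} Choose $\alpha\in(0,1)$ with $\sum_{\I_+}w_i+(1-\alpha)\sum_{\I_0}w_i=r$. Let $\kappa$ be a large constant. In the coordinates $x_i=\log(1/\lambda_i)$, consider the region
\begin{align*}
&x_{vj}\in\kappa+2j+[0,1]\quad\text{on }\I_+,\qquad x_{vj}\in T+2j+[0,1]\quad\text{on }\I_-,\\
&x_i=\alpha T+\kappa+z_i\quad\text{on }\I_0,\qquad|z_i|\leq\tfrac12\min(\alpha,1-\alpha)T,\qquad0\leq\sum_{\I_0}w_iz_i\leq1.
\end{align*}
Its volume is $\asymp T^\nu$.

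For fixed $v$, the steepness decreases strictly with $j$. So the indices in $\I_+$ come first, then at most one index in $\I_0$, then those in $\I_-$. For large $T$ it follows that $x_{v,j+1}\geq x_{vj}+1$ throughout the region. The density of $x$ there is thus $\gg\exp(-\sum g_ix_i)$, which is $\gg_\kappa\rho^{-d_\A(r)}$ by \eqref{eq:dual}. On the region we also have
\[
\frac{\log J(H)}{nk}\leq\sum_iw_i\big((T-x_i)^++1\big)\leq rT-\kappa r+r_\A.
\]
If $\kappa$ is large in terms of $t$, this gives $J(H)\leq t\rho^{rnk}$. Hence $P_{\rm out}(t)\gg P_\A(r)$.\hfill$\square$

\subsection{Proof of Lemma \ref{lem:norms}}\label{app:norms}
We take $x$ and $y$ to be products of a large factor and a small one. A mean square estimate controls the large factors, and an exponential sum estimate controls the small ones. This device is standard for multiplicative problems in short intervals; see \cite{MR} for much finer results on gaps between norms over $\Q$. Constants in this proof may depend on $\eta$.

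We use van der Corput's derivative test \cite[Theorems 5.9, 5.11 and 5.13]{Tit}. Let $j\geq2$ and $L=2^{j-1}$. If $F$ is real and smooth, and $|F^{(j)}|\asymp\lambda$ on an interval of length $O(Z)$, then the sum over the integers $s$ of that interval satisfies
\begin{equation}\label{eq:vdc}
\sum_se^{2\pi iF(s)}\ll1+Z\lambda^{1/(2L-2)}+Z^{1-2/L}\lambda^{-1/(2L-2)}.
\end{equation}

\emph{Step 1: a random pair.} Put
\[
Z=B^{\eta/(2n)},\qquad U=B/Z,\qquad j_0=\lceil2n^2/\eta\rceil+2,
\]
and let $\Omega\subset\C$ be the disc with center $1$ and radius $1/(4j_0)$. Choose a non-zero ideal $\mathfrak a\subset\OO_E$ with $\mathfrak a\times\mathfrak a\subset\Gamma$, and a complex number $g$ with $g^n=\gamma$. The map $x\mapsto(\sigma^t(x))_t$ embeds $\mathfrak a$ as a full lattice in $\C^n$. Choose $x_1,y_1\in\mathfrak a$ and $z,z'\in\OO_K$ independently and uniformly, subject to
\[
\sigma^t(x_1)\in gU\Omega,\quad\sigma^t(y_1)\in U\Omega\quad\text{for all }t,\qquad z,z'\in Z\Omega.
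\]
There are $\asymp U^{4n}Z^4$ such quadruples. Put $x=x_1z$ and $y=y_1z'$. All their conjugates have modulus $\asymp B$. Using the principal logarithm, define
\[
S_1=\sum_t\Log\frac{\sigma^t(x_1)}{gU},\quad S_2=\sum_t\Log\frac{\sigma^t(y_1)}U,\quad S_3=n\Log\frac zZ,\quad S_4=n\Log\frac{z'}Z,
\]
and $S=S_1-S_2+S_3-S_4$. Then $e^S=\Nm(x)/(\gamma\Nm(y))$. Let $\delta=c\Delta B^{-n}$ for a small constant $c>0$. Then $|S|\leq\delta$ implies $|\Nm(x)-\gamma\Nm(y)|\leq\Delta$. We will show that
\begin{equation}\label{eq:local}
\PP\{|S|\leq\delta\}\gg\delta^2.
\end{equation}
For $\xi\in\C$ and $l=1,2,3$, put $f_l(\xi)=\EE\,e^{2\pi i\re(\xi S_l)}$.

\emph{Step 2: the small factor.} We claim that there is $\kappa>0$ with
\begin{equation}\label{eq:f3}
|f_3(\xi)|\ll Z^{-\kappa}\qquad\text{for }Z^{1/4}\leq|\xi|\leq B^n.
\end{equation}
Write $|\xi|=Z^a$ and put $j=\lfloor a+7/4\rfloor$. Then $2\leq j\leq j_0$ and $3/4<j-a\leq7/4$. Fix in advance a finite set of non-zero elements of $\OO_K$ whose arguments are $1/(2j_0)$-dense in the circle. It contains an $\omega$ with $|\arg(\xi\omega^j)|\leq1/2$. For every $\zeta\in Z\Omega$ we then have $|\arg(\xi\omega^j\zeta^{-j})|\leq1$.

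The set $\OO_K\cap Z\Omega$ splits into $O(Z)$ progressions $z_0+s\omega$, each of length $O(Z)$. On each of them the phase $F(s)=n\re\big(\xi\Log((z_0+s\omega)/Z)\big)$ satisfies
\[
|F^{(j)}(s)|=n(j-1)!\,\big|\re\big(\xi\omega^j(z_0+s\omega)^{-j}\big)\big|\asymp Z^{a-j}.
\]
Since $2/L\geq2/(2L-2)$, the bound \eqref{eq:vdc} is $\ll Z^{1-1/(8L-8)}$. As $j\leq j_0$, this proves \eqref{eq:f3}.

\emph{Step 3: the large factors.} Fix a smooth even function $\phi\geq0$ on $\C$, supported in the unit disc, with integral $1$ and Fourier transform $\widehat\phi\geq0$. The convolution square of a suitable radial bump function has these properties. Let $S_1'$ be an independent copy of $S_1$, arising from $x_1'$. If $|S_1-S_1'|\leq\delta$, then $\Nm(x_1')$ lies within $O(\delta U^n)$ of $\Nm(x_1)$. We have $\delta U^n\geq cB^{\eta/2}\geq1$, so there are $O(\delta^2U^{2n})$ possible values of $\Nm(x_1')$. Each has probability at most $B^{o(1)}U^{-2n}$ by Lemma \ref{lem:divisor}. Fourier inversion gives
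\begin{equation}\label{eq:meansq}
\int_\C\widehat\phi(\delta\xi)|f_1(\xi)|^2d\xi=\delta^{-2}\,\EE\,\phi\Big(\frac{S_1-S_1'}\delta\Big)\leq B^{o(1)}.
\end{equation}
The same bound holds for $f_2$.

\emph{Step 4: proof of \eqref{eq:local}.} Again by Fourier inversion,
\[
\delta^{-2}\,\EE\,\phi(S/\delta)=\int_\C\widehat\phi(\delta\xi)f_1(\xi)\overline{f_2(\xi)}\,|f_3(\xi)|^2d\xi.
\]
The range $|\xi|>B^n$ contributes $o(1)$, since $\widehat\phi$ decays rapidly and $\delta B^n\geq cB^\eta$. The range $Z^{1/4}\leq|\xi|\leq B^n$ contributes at most $Z^{-2\kappa}B^{o(1)}=o(1)$, by \eqref{eq:f3}, \eqref{eq:meansq} and the Cauchy--Schwarz inequality.

For $|\xi|<Z^{1/4}$ we replace the lattice averages by integrals. Let $\varphi_1$ and $\varphi_3$ be the characteristic functions of $\sum_{t=0}^{n-1}\Log\omega_t$ and of $n\Log\omega_0$, where the $\omega_t$ are independent and uniform on $\Omega$. These functions do not depend on $B$. The domains are convex, the integrands have Lipschitz constant $O(|\xi|)$, and the meshes are $O(1/Z)$. Hence $f_1-\varphi_1$, $f_2-\varphi_1$ and $f_3-\varphi_3$ are all $O((1+|\xi|)/Z)$. This range therefore contributes
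\[
\int_{|\xi|<Z^{1/4}}\widehat\phi(\delta\xi)\,|\varphi_1(\xi)\varphi_3(\xi)|^2d\xi+O(Z^{-1/4}).
\]
The integrand is non-negative, and it is at least $1/2$ on a fixed neighborhood of $0$. So $\EE\,\phi(S/\delta)\gg\delta^2$, which proves \eqref{eq:local}.

\emph{Step 5: distinct ratios.} By \eqref{eq:local}, the number of quadruples with $|S|\leq\delta$ is
\[
\gg U^{4n}Z^4\delta^2\gg Z^4B^{2n-2\eta}\Delta^2.
\]
Send each of them to $(p,D)=(\Nm(y),\Nm(x)-\gamma\Nm(y))$. Both entries are non-zero. Since $z$ divides $\Nm(x)$ and $z'$ divides $\Nm(y)$, Lemma \ref{lem:divisor} shows that the fibers have size at most $B^{o(1)}$. The image $\mathcal P$ thus has at least $B^{2n-2\eta}\Delta^2$ elements for large $B$.

We count the pairs $(p,D),(p',D')\in\mathcal P$ with $pD'=p'D$. There are $O(B^{2n}\Delta^2)$ choices of $p$ and $D'$. For each choice, $p'$ is a divisor of $qpD'$ in $\OO_K$, and it determines $D$. So there are at most $B^{2n+o(1)}\Delta^2$ such pairs. By the Cauchy--Schwarz inequality, $D/p$ takes at least
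\[
\frac{|\mathcal P|^2}{B^{2n+o(1)}\Delta^2}\geq B^{2n-5\eta}\Delta^2
\]
values on $\mathcal P$. Finally $D/p=\Nm(x/y)-\gamma$, so distinct values come from distinct ratios $x/y$. Choosing one pair $(x,y)$ for each value proves the lemma.\hfill$\square$

\end{document}
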